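\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{Anisotropic Inflation with General Initial States:\\ Resummed Spectra and a State-Independent Bispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the power spectrum and the tree-level bispectrum of anisotropic inflation for general isotropic initial states, pure or mixed. We work at leading order in $1/N$ and to all orders in $IN$, where $I$ is the anisotropy parameter and $N$ is the number of e-folds. Conversion of inflaton quanta into photons inside the horizon can reverse the sign of the quadrupole, and we determine all angular spectra that can occur. A suitably squeezed inflaton state lowers the anisotropy from $24IN^2$ to $O(I)$. The gauge field nevertheless remains visible: every Gaussian state with a nearly isotropic spectrum gives $f_{NL}=\frac{10}{3}(e^{4IN}-1)$ for momenta along the preferred direction. This fixes how far non-vacuum initial conditions can relax the tuning of $I$.
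\end{abstract}

\maketitle

\section{Introduction}

The cosmic microwave background tightly limits any preferred direction $\bn$ in the primordial fluctuations. If the curvature power spectrum is written as
\begin{equation}
P_\zeta(\bk)=P_\zeta^{(0)}(k)\left[1+g_*(\bn\cdot\hat\bk)^2\right],
\end{equation}
the Planck data give $g_*=0.002\pm0.016$ \cite{KK}. They also give $f_{NL}^{\rm local}=-0.9\pm5.1$ \cite{Planck}.

These limits are severe for anisotropic inflation, in which a coupling $f(\phi)^2F_{\mu\nu}F^{\mu\nu}$ sustains a homogeneous electric field \cite{WKS}. In the Bunch-Davies (BD) vacuum one finds $g_*=-24IN^2$ \cite{power,Bartolo,EF} and a squeezed bispectrum of amplitude $240IN^3$ \cite{Bartolo,dN}. The parameter $I$, which compares the electric energy with the inflaton kinetic energy, must then be about $10^{-7}$ or less. Slow-roll evolution and departures from the attractor \cite{NKY}, as well as stochastic effects \cite{FO}, modify this prediction but leave the problem in place.

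Emami, Firouzjahi and Zarei \cite{EFZ} proposed to relax the tuning by changing the initial state. For separate Bogoliubov transformations of the inflaton and the gauge field they obtained
\begin{equation}
g_*=-24IN^2r,\qquad f_{NL}^{\rm aniso.}\propto IN^3r^2,\qquad
r\equiv\frac{|\alpha_A-\beta_A|^2}{|\alpha_\phi-\beta_\phi|^2}. \label{old}
\end{equation}
They concluded that $g_*$ is always negative and that $I\sim10^{-3}$ is possible with a negligible anisotropic bispectrum. Bogoliubov states have recently been applied to anisotropic DBI inflation \cite{RR}, and states that themselves break isotropy were studied in \cite{anisoState}. Large mixing has been treated for isotropic vector configurations \cite{Chen} and solved exactly for two scalars \cite{exact}.

Equation (\ref{old}) keeps only the first order in $I$ and the highest power of $N$. Relaxing the tuning requires $r\ll1$, which suppresses precisely the terms that were kept.\footnote{The numerical example in \cite{EFZ} takes $r\sim10^3$, which by Eq.~(\ref{old}) tightens the bound on $I$.} Moreover, $4IN$ is no longer negligible at $I\sim10^{-3}$. In this paper we solve the problem for small as well as large $r$, and to all orders in $IN$.

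Our starting point is a nonlinear formula for the curvature perturbation, Eq.~(\ref{master}), valid on and off the attractor. It gives the power spectrum of a general isotropic state, Eq.~(\ref{power}). At small $r$ a term absent from Eq.~(\ref{old}) dominates and can make $g_*$ positive, while a particular squeezing phase cancels it. The same formula gives the bispectrum for all triangles, Eq.~(\ref{bisp}), and a closed form in the squeezed limit, Eq.~(\ref{squeezed}). Along the preferred direction the state drops out of $f_{NL}$, which leads to the bound (\ref{bound}) on $IN$.

\section{Anisotropic Inflation}

We first describe the background, then write the nonlinear perturbation equations and solve them at large $N$.

\subsection{Background}

The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}R-\frac12(\partial\phi)^2-V(\phi)-\frac{f^2(\phi)}{4}F_{\mu\nu}F^{\mu\nu}\right].
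\end{equation}
As in \cite{EFZ}, we neglect metric perturbations, whose contribution to the anisotropy is subleading \cite{EF}. More precisely, we take the decoupling limit $M_P\to\infty$ at fixed $H$, $\dot\phi$ and electric energy density $\rho_A$. The shear then vanishes and the metric is de Sitter. We set $H=1$ and $a=e^t$. The modes of interest leave the horizon near $t=0$, and inflation ends at $t=N$.

Let $\boldsymbol\Pi=f^2\partial_\eta\mathbf A$ be the electric displacement in temporal gauge, with $\eta$ the conformal time. Its background value is a constant, $\Pi_0\bn$. We write the background coupling as $\bar f^2=e^{-4t}/g(t)$ with $g(0)=1$, so that $\rho_A=\Pi_0^2\,g/2$. The background inflaton obeys
\begin{equation}
\ddot{\bar\phi}+3(1+I)\dot{\bar\phi}+V_{,\phi}=0,\qquad
I(t)\equiv-\frac{2f_{,\phi}\,\rho_A}{3f\dot{\bar\phi}}=\frac{4\rho_A}{3\dot{\bar\phi}^2}\left(1+\frac{\dot g}{4g}\right). \label{bg}
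\end{equation}
On the attractor of \cite{WKS}, $I=c-1$ in terms of their constant $c$. This agrees at leading order with the definition $I=(c-1)/c$ of \cite{EFZ}.

We allow any background that evolves slowly, in the sense that
\begin{equation}
I=\frac{\kappa}{N}\,\hat I(t/N),\qquad \nu\equiv\frac{\ddot{\bar\phi}}{\dot{\bar\phi}}=\frac1N\,\hat\nu(t/N),\qquad g=\hat g(t/N). \label{scaling}
\end{equation}
The hatted functions and their derivatives are bounded, and $\hat I$ and $\hat g$ are bounded away from zero. The constant $\kappa>0$ is bounded and may be arbitrarily small. This class includes the attractor and the non-attractor branch of \cite{NKY}. We define
\begin{equation}
\tau\equiv4\int_0^N I\,dt,\qquad q\equiv e^\tau-1,\qquad p\equiv1-e^{-\tau},\qquad I_*\equiv I(0).
\end{equation}
For constant $I$ one has $\tau=4IN$. In general $I=O(q/N)$.

\subsection{Perturbations}

We parametrize the fields, without linearizing, by
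\begin{equation}
\phi(t,\mathbf x)=\bar\phi(t-\zeta),\qquad \boldsymbol\Pi=\Pi_0\bE,\qquad \nabla\times\mathbf A=\Pi_0a^4\bB,\qquad \bE=\bn+\delta\bE .
\end{equation}
The variable $\zeta$ is the local time delay. At $t=N$ it is the curvature perturbation $\delta N$, up to relative corrections of order $I$. Substituting into the Klein-Gordon and Maxwell equations, and using Eq.~(\ref{bg}) at the time $t-\zeta$, we obtain
\begin{align}
&\ddot\zeta+3\dot\zeta-e^{-2t}\nabla^2\zeta=\nu\left[\dot\zeta^2-2\dot\zeta-e^{-2t}(\nabla\zeta)^2\right]+3IQ,\qquad
Q\equiv e^{-4\zeta}|\bE|^2-g^{-2}e^{4\zeta}|\bB|^2-1, \label{eqz}\\
&\dot\bE=-e^{-t}\,\nabla\times\left(g^{-1}e^{4\zeta}\bB\right),\qquad
\dot\bB+4\bB=e^{-t}\,\nabla\times\left(g\,e^{-4\zeta}\bE\right),\qquad \nabla\cdot\bE=\nabla\cdot\bB=0 . \label{eqE}
\end{align}
Here $I$, $\nu$ and $g$ are evaluated at $t-\zeta$. Initial data are given at a time $t_0$.

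Consider first the \emph{reference system} obtained by setting $I=\nu=0$ and $g=1$. In it $\zeta$ is a free field, but it still acts on the gauge field. With $x=ke^{-t}$, and a prime denoting $d/dx$, we have
\begin{equation}
\zeta_\bk=Xu_1+\tX u_2,\qquad u_1=\cos x+x\sin x,\qquad u_2=\sin x-x\cos x .
\end{equation}
Thus $X$ is the amplitude that survives outside the horizon and $\tX$ is the decaying one.

Define $\mathbf j=(e^{-4\zeta}-1)\bE$, $\mathbf m=(e^{4\zeta}-1)\bB$ and $\mathbf c_\bk=i\hat\bk\times\bB_\bk$, and let $\perp$ denote projection orthogonal to $\bk$. The Maxwell equations of the reference system become
\begin{equation}
\delta\bE'=\mathbf c+i\hat\bk\times\mathbf m,\qquad \mathbf c'-\frac4x\mathbf c=-\delta\bE-\mathbf j_\perp . \label{maxw}
\end{equation}
The homogeneous solutions are $v_i=u_i-xu_i'/3$. They satisfy $v_1v_2'-v_2v_1'=x^4/9$, with $v_1\to1$ and $v_2\to x^5/45$ as $x\to0$. We encode the gauge-field data at $x_0=ke^{-t_0}$ in two transverse vectors,
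\begin{equation}
\delta\bE(x_0)=2\left(\bZ v_1+\tilde\bZ v_2\right),\qquad \mathbf c(x_0)=2\left(\bZ v_1'+\tilde\bZ v_2'\right).
\end{equation}
The combination $9x^{-4}(v_2'\,\delta\bE-v_2\,\mathbf c)$ equals $2\bZ$ at $x_0$ and tends to the late-time field $\delta\bE_\infty$ as $x\to0$. Differentiating it with Eq.~(\ref{maxw}) and integrating gives
\begin{equation}
\delta\bE_\infty=2\bZ-9\int_0^{x_0}\frac{dx}{x^4}\left[v_2\,\mathbf j_\perp+iv_2'\,\hat\bk\times\mathbf m\right]. \label{Einf}
\end{equation}

At first order $\mathbf j=-4\zeta\bn$ and $\mathbf m=0$, so
\begin{equation}
\delta\bE^{(1)}_\infty=2\left(\bZ+Y\bn_\perp\right),\qquad Y\equiv18\int_0^{x_0}\frac{v_2\,\zeta}{x^4}\,dx=3\left(\Omega\tX-\Lambda X\right). \label{Y}
\end{equation}
The two coefficients are
\begin{align}
\Lambda&=-6\int_0^{x_0}\frac{v_2u_1}{x^4}dx={\rm Cin}(2x_0)-\frac83+\frac{\sin2x_0}{x_0^3}-\frac{2\cos2x_0}{x_0^2}\simeq\ln(2x_0)+\gamma_E-\frac83,\\
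\Omega&=6\int_0^{x_0}\frac{v_2u_2}{x^4}dx={\rm Si}(2x_0)-\frac2{x_0}-\frac{1-\cos2x_0}{x_0^3}+\frac{2\sin2x_0}{x_0^2}\simeq\frac\pi2 ,
\end{align}
where ${\rm Cin}(z)=\int_0^z(1-\cos y)\,dy/y$ and the last forms hold for $x_0\gg1$. We assume $x_0\geq3$, for which $\Omega>0$.

The logarithm shows that the sub-horizon region does not average to zero. The inflaton and the photon have the same frequency, so they convert into each other coherently in the background field, much as in axion-photon mixing \cite{RS}.

\subsection{The Late-Time Curvature Perturbation}

We now show that the full system, Eqs.~(\ref{eqz}) and (\ref{eqE}), gives at the end of inflation
\begin{equation}
\zeta=\frac14\ln\left[(1-p)\,e^{4X}+p\,|\bE_\infty|^2\right]+R_0+R_1,\qquad R_0=O(1/N),\quad R_1=O(q/N). \label{master}
\end{equation}
Here $X(\mathbf x)$ and $\bE_\infty(\mathbf x)=\bn+\delta\bE_\infty$ are the late-time fields of the reference system with the same initial data. The term $R_0$ is the usual slow-roll correction, which depends neither on $\bn$ nor on the gauge-field data.

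The statement holds at every order of the expansion in the initial Fourier amplitudes. The $O$ symbols refer to the coefficients of this expansion, at fixed momenta and fixed $t_0$. For homogeneous fields, Eq.~(\ref{master}) reduces to the known approach to the attractor \cite{WKS,NKY,FO}, and its use as a local map follows the idea of the $\delta N$ formalism \cite{dN,gdN}. We derive it directly because we need the sub-horizon evolution and the size of the remainder.

\emph{Boundedness.} Introduce $u=\zeta+\dot\zeta/3$, so that Eq.~(\ref{eqz}) reads
\begin{equation}
\dot\zeta=3(u-\zeta),\qquad \dot u=\frac13e^{-2t}\nabla^2\zeta+\frac\nu3\left[\dot\zeta^2-2\dot\zeta-e^{-2t}(\nabla\zeta)^2\right]+IQ . \label{equ}
\end{equation}
At each order, the coefficients of $(\zeta,u,\bE,\bB)$ obey a finite linear system of ordinary differential equations, sourced by lower orders. Its constant part is diagonalizable with eigenvalues $-3$, $0$ and $-4$, and so generates a bounded evolution. Every other term carries a factor $O(1/N+e^{-t})$, whose integral over $t_0\le t\le N$ is bounded. By Gr\"onwall's inequality and induction on the order, all coefficients are bounded uniformly in $t$ and $N$. Inserting this into Eqs.~(\ref{eqz}) and (\ref{eqE}) gives
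\begin{equation}
\bB=O(e^{-t}),\qquad \dot\bE=O(e^{-2t}),\qquad \dot\zeta=O(1/N+e^{-2t}). \label{decay}
\end{equation}

\emph{Comparison with the reference system.} Mark its solution by a superscript $0$. It satisfies $u^0=X+O(e^{-2t})$ and $\bE^0=\bE_\infty+O(e^{-2t})$. Since $g-1=O((1+|t|)/N)$, the difference of the two solutions obeys a system of the type just considered, with zero data and forcing $O(1/N)$. The difference is therefore $O((1+|t|)/N)$. The equation for $\bE$ has an overall factor $e^{-t}$, so one integration improves this estimate to
\begin{equation}
\bE=\bE_\infty+O(1/N+e^{-2t}). \label{Efrozen}
\end{equation}

\emph{Slow evolution.} Let $v=X+u-u^0$. Then $v(t_0)=X$ and $\zeta=v+O(1/N+e^{-2t})$. We subtract the equation for $u^0$ from Eq.~(\ref{equ}) and use Eqs.~(\ref{decay}) and (\ref{Efrozen}), together with $I(t-\zeta)=I(t)+O(N^{-2})$. The result is
\begin{equation}
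\frac{d}{dt}e^{4v}=4I(t)\left(|\bE_\infty|^2-e^{4v}\right)+O\!\left(\frac1{N^2}+\frac{(1+|t|)e^{-2t}}{N}\right).
\end{equation}
This equation is linear in $e^{4v}$, and its error term integrates to $O(1/N)$. Solving it gives Eq.~(\ref{master}) with a total remainder $R=O(1/N)$.

\emph{The remainder.} Hold $\nu$ and $g$ fixed and let $\kappa$ be complex. Each coefficient of $R$ is analytic in $\kappa$, and the estimates above are uniform on a fixed disc. The Schwarz lemma then gives $R_1\equiv R(\kappa)-R(0)=O(\kappa/N)=O(q/N)$. At $\kappa=0$ the gauge field is absent from Eq.~(\ref{eqz}), so $R_0\equiv R(0)$ has the stated properties. This completes the derivation.

\section{The Effects of General Initial Conditions}

We consider states of zero mean whose initial data are statistically invariant under translations, rotations and reflections. In such a state, a correlator between an inflaton amplitude and $\bZ$ or $\tilde\bZ$ must point along $\bk$. These vectors are transverse, so the correlator vanishes.

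The symmetrized two-point functions are thus described by two real $2\times2$ matrices. One is $\Sigma^\phi$, for $(X,\tX)$. The other is $\Sigma^A$, for either polarization $(Z,\tilde Z)$ of the gauge field. The vacuum mode functions are proportional to $u_1+iu_2$ and $v_1+iv_2$, and canonical normalization of $a\,\delta\phi$ and $f\,\delta\mathbf A$ gives, at leading order,
\begin{equation}
\Sigma^\phi_{\rm BD}=P_0\,\mathbf 1,\qquad \Sigma^A_{\rm BD}=\frac{3P_0}{2I_*}\,\mathbf 1,\qquad P_0\equiv\frac{1}{2k^3\dot{\bar\phi}^2(0)} .
\end{equation}
The uncertainty principle requires each determinant to be at least its vacuum value. Any positive matrices satisfying this condition are realized by a Gaussian state.

The pure states of \cite{EFZ} saturate the condition. With $|\beta|=\sinh\chi$ and relative phase $\varphi=\arg\alpha-\arg\beta$, the inflaton mode is $(\alpha-\beta)u_1+i(\alpha+\beta)u_2$, and
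\begin{equation}
\Sigma^\phi=P_0\left[e^{2\chi}\,\ell\ell^T+e^{-2\chi}\left(\mathbf 1-\ell\ell^T\right)\right],\qquad \ell=\left(\sin\frac\varphi2,\ \cos\frac\varphi2\right)^T . \label{pure}
\end{equation}
The gauge field is analogous. In particular, $r=2I_*\Sigma_{ZZ}/(3\Sigma_{XX})$, which we take as the definition of $r$ for any state.

To keep track of errors in strongly excited states we define
\begin{equation}
S_\phi={\rm tr}\,\Sigma^\phi,\qquad S_A={\rm tr}\,\Sigma^A,\qquad U=S_\phi+qS_A ,
\end{equation}
each maximized over the momenta involved. The constants in the estimates below do not depend on the state.

We use two standard prescriptions for the initial time.
\begin{itemize}
\item \emph{Fixed-time preparation.} The data $(\zeta,\dot\zeta,\delta\bE,\bB)$ are Gaussian at a common $t_0$, as in \cite{EFZ}.
\item \emph{Local preparation.} Each mode is excited when $k/a$ reaches a scale $M$, so that $x_0=M/H$. The covariances of the locally normalized fields $\delta\phi$ and $f\,\delta\mathbf A$ do not depend on modes already outside the horizon.
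\end{itemize}
The power spectrum takes the same form in both cases and does not require Gaussianity.

\subsection{Anisotropic Power Spectrum}

Let $s=|\bn_\perp|^2=\sin^2\theta$, where $\theta$ is the angle between $\bk$ and $\bn$. We write $\bn\cdot\bZ=\sqrt s\,Z$ and $w=\frac12\bn\cdot\delta\bE_\infty^{(1)}=sY+\sqrt s\,Z$. The linear part of Eq.~(\ref{master}) is
\begin{equation}
\zeta_1=(1-p)X+pw=e^{-\tau}\left(X+qsY+q\sqrt s\,Z\right). \label{lin}
\end{equation}
Taking its variance gives
\begin{equation}
P_\zeta(\bk)=e^{-2\tau}\,\Sigma_{XX}\,F(s),\qquad F(s)=1+a_1s+a_2s^2, \label{power}
\end{equation}
with
\begin{equation}
a_1=2d+\frac{3q^2r}{2I_*},\qquad a_2=q^2\frac{\Sigma_{YY}}{\Sigma_{XX}},\qquad d\equiv q\frac{\Sigma_{XY}}{\Sigma_{XX}}=3q\left(\Omega\frac{\Sigma_{X\tX}}{\Sigma_{XX}}-\Lambda\right). \label{coef}
\end{equation}
The remainders in Eq.~(\ref{master}) add an isotropic term $O(S_\phi/N)$ and a direction-dependent term $O(qU/N)$ to $P_\zeta$.

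When the anisotropy is small and mainly quadrupolar, $g_*\simeq-a_1$. For constant $I$ and $\tau\ll1$ this is
\begin{equation}
g_*=-24IN^2r+24IN\left(\Lambda-\Omega\frac{\Sigma_{X\tX}}{\Sigma_{XX}}\right). \label{gstar}
\end{equation}
The first term reproduces Eq.~(\ref{old}). For varying $I$ it becomes $-24r(\int I\,dt)^2/I_*$, which for $r=1$ and exponential $I(t)$ has the functional form found in \cite{NKY}.

The second term describes inflaton quanta that turn into photons and later source $\zeta$. For $r\sim1$ it is of the same order as the remainder, in agreement with the large-$N$ numerical tests of \cite{EFZ}. For an excited inflaton with $U=O(\Sigma_{XX})$ it exceeds the remainder by a factor of order $N$, and it generically dominates once $r\lesssim\Lambda/N$.

We can now classify the possible spectra. Since $\Omega\neq0$, the amplitudes $X$ and $Y$ are linearly independent. Positivity of $\Sigma^\phi$ gives $a_2>d^2$, and positivity of $\Sigma^A$ gives $a_1>2d$. Hence
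\begin{equation}
a_2>0,\qquad a_1>-2\sqrt{a_2}. \label{range}
\end{equation}
A positive quadrupole is therefore allowed, but it must come with a hexadecapole $a_2>a_1^2/4$.

Conversely, at fixed $\tau>0$ every pair obeying Eq.~(\ref{range}) occurs. Choose $d$ with $d^2<a_2$ and $2d<a_1$, and put the gauge field in its vacuum. Equation (\ref{coef}) then determines a positive matrix $\Sigma^\phi$ of size $NP_0$, which satisfies the uncertainty principle at large $N$. This state has $U=O(\Sigma_{XX})$, so the relative error in Eq.~(\ref{power}) is $O(1/N)$.

Two examples are of particular interest. In both, the gauge field is in its vacuum.

\emph{States with no preferred phase.} Thermal and number states have $\Sigma^\phi=(2n+1)P_0\mathbf 1$, where $n$ is the occupation number. For constant $I$ and $\tau\ll1$,
\begin{equation}
g_*=24IN\left(\Lambda-\frac{N}{2n+1}\right),\qquad a_2=9q^2\left(\Lambda^2+\Omega^2\right).
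\end{equation}
The quadrupole changes sign at $2n+1=N/\Lambda$ and does not vanish as $n\to\infty$. The same limiting value is reached by the pure state (\ref{pure}) with $\varphi=\pi$ and large $\chi$, for which Eq.~(\ref{old}) would give $g_*\to0$.

Take $N=60$ and $x_0=30$, so that $\Lambda\simeq2.0$ and $\Omega\simeq1.5$. At large $n$, the condition $|g_*|<10^{-2}$ requires $I\lesssim3\times10^{-6}$. Even if $n$ is tuned to cancel $a_1$, the condition $a_2<10^{-2}$ requires $I\lesssim6\times10^{-5}$. These states cannot reach $I\sim10^{-3}$.

\emph{The tuned squeezed state.} Choose the pure state (\ref{pure}) with
\begin{equation}
\cot\frac\varphi2=\frac\Lambda\Omega,\qquad e^{2\chi}\geq N^2 . \label{tuned}
\end{equation}
The phase depends only on $x_0$. It makes $\ell$ proportional to $(\Omega,\Lambda)$, so that $Y$ is the squeezed quadrature:
\begin{equation}
\Sigma_{YY}=9(\Lambda^2+\Omega^2)e^{-2\chi}P_0,\qquad \Sigma_{XY}=-3\Lambda e^{-2\chi}P_0,\qquad
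\Sigma_{XX}\geq\frac{\Omega^2\,e^{2\chi}P_0}{\Lambda^2+\Omega^2}.
\end{equation}
It follows that $a_1=O(qNe^{-2\chi})$, $a_2=O(q^2e^{-4\chi})$ and $U=O(\Sigma_{XX})$. The whole anisotropy, including the remainder, is $O(q/N)=O(I)$. Both powers of $N$ in the vacuum result have disappeared, even for $\tau$ of order one.

This state can satisfy the usual back-reaction condition \cite{HT}. Quanta excited up to the physical momentum $M=x_0H$ carry the energy density $\rho_{\rm ex}\simeq nM^4/8\pi^2$, with $n\simeq S_\phi/4P_0$. Eliminating $n$ in favor of the observed amplitude $\mathcal P_\zeta=k^3P_\zeta/2\pi^2$ gives
\begin{equation}
\frac{\rho_{\rm ex}}{\dot{\bar\phi}^2}\simeq\frac{x_0^4}{8}\left(1+\frac{\Lambda^2}{\Omega^2}\right)e^{2\tau}\,\mathcal P_\zeta .
\end{equation}
The squeezing parameter cancels, as it does for highly excited states in isotropic inflation \cite{ADSS}. For $x_0=30$ and $\mathcal P_\zeta=2.1\times10^{-9}$ the ratio is about $6\times10^{-4}e^{2\tau}$.

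\subsection{Anisotropic Bispectrum}

The second-order part of Eq.~(\ref{master}) is
\begin{equation}
\zeta_2=2p(1-p)(X-w)^2+p\left(\frac14|\delta\bE^{(1)}_\infty|^2-2w^2\right)+p\,w_2 , \label{second}
\end{equation}
where $w_2=\frac12\bn\cdot\delta\bE^{(2)}_\infty$. From Eq.~(\ref{Einf}),
\begin{equation}
w_2(\bk)=18\int_0^{x_0}\frac{dx}{x^4}\left[v_2\,\bn_\perp\cdot\left(\zeta\,\delta\bE-2\zeta^2\bn\right)_\bk-iv_2'\,\bn\cdot\left(\hat\bk\times(\zeta\bB)_\bk\right)\right]. \label{w2}
\end{equation}
The integrand contains the first-order fields of the reference system. These are $\zeta=Xu_1+\tX u_2$, $\bB=i\hat\bk\times\delta\bE'$ and
\begin{equation}
\delta\bE=2(\bZ v_1+\tilde\bZ v_2)+36\,\bn_\perp\int_x^{x_0}\frac{dy}{y^4}\left[v_1(x)v_2(y)-v_2(x)v_1(y)\right]\zeta(y).
\end{equation}

The contractions with $\zeta_1$ follow from Eqs.~(\ref{Y}) and (\ref{lin}). Omitting momentum delta functions, they are $\langle\zeta_1X\rangle=\xi P_\zeta$, $\langle\zeta_1\delta\bE^{(1)}_\infty\rangle=2\omega\,\bn_\perp P_\zeta$ and $\langle\zeta_1w\rangle=s\omega P_\zeta$, with
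\begin{equation}
\xi=(1+q)\frac{1+d\,s}{F(s)},\qquad \omega=\frac{1+q}{q}\,\frac{a_1-d+a_2s}{F(s)} . \label{xiom}
\end{equation}
We also need the shape function of \cite{Bartolo},
\begin{equation}
C_{ij}=\bn_{\perp i}\cdot\bn_{\perp j}=1-(\bn\cdot\hat\bk_i)^2-(\bn\cdot\hat\bk_j)^2+(\bn\cdot\hat\bk_i)(\bn\cdot\hat\bk_j)(\hat\bk_i\cdot\hat\bk_j).
\end{equation}
For fixed-time preparation, Wick's theorem gives
\begin{align}
B_\zeta={}&\sum_{i<j}P_\zeta(\bk_i)P_\zeta(\bk_j)\Big[4p(1-p)(\xi_i-s_i\omega_i)(\xi_j-s_j\omega_j)+2p\,\omega_i\omega_j\left(C_{ij}-2s_is_j\right)\Big]\nonumber\\
&+p\Big[\langle w_2(\bk_1)\zeta_1(\bk_2)\zeta_1(\bk_3)\rangle+2\ {\rm perms.}\Big]+O\!\left(\frac{S_\phi^2+qU^2}{N}\right), \label{bisp}
\end{align}
where all contractions are symmetrized. The error follows from Eq.~(\ref{master}), because $\zeta_1$ has correlation $O(U)$ with any initial amplitude.

The in-in result contains one further tree term, in which the cubic vertex is attached to three commutators \cite{MS}. It lies within the same error, as we now check. The equal-time commutators are $[\zeta,\dot\zeta]\sim P_0e^{-3t}$ and $[\delta\bE,\bB]\sim P_0e^{-4t}/I$. By the estimates of Sec.~II\,C, the final $\zeta$ responds at order one to a change in the inflaton data and at order $q$ to a change in the gauge-field data. Its commutator with $\zeta(t)$ or $\dot\zeta(t)$ is therefore $O(P_0e^{-3t})$. Since $S_A\geq3P_0/I_*$, its commutator with $\delta\bE(t)$ or $\bB(t)$ is $O(Ue^{-4t})$. The vertices coming from the gauge sector have size $Ie^{3t}/P_0$ and contain at least one $\zeta$, so their time integral is $O(IU^2)=O(qU^2/N)$. The vertex proportional to $\nu$ similarly gives $O(P_0^2/N)$.

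For constant $I$, $r\sim1$ and $IN^2\ll1$, we have $\omega\simeq6Nr$, and the $C_{ij}$ term dominates at generic angles. The $w_2$ term is smaller by $1/N$, because Eq.~(\ref{w2}) is at most linear in the gauge-field data. We then recover the result of \cite{EFZ},
\begin{equation}
B_\zeta\simeq288\,IN^3\sum_{i<j}r(k_i)\,r(k_j)\,C_{ij}\,P_\zeta(k_i)P_\zeta(k_j),
\end{equation}
with each $r$ evaluated at the momentum of the accompanying spectrum. When $r\lesssim1/N$, the other terms of Eq.~(\ref{bisp}) are no longer negligible.

\emph{Momenta along the preferred direction.} Let all three momenta be parallel or antiparallel to $\bn$. Gauss's law then gives $\bn\cdot\delta\bE=0$ for each of them at every order, and $\bn_\perp=0$. The linear inflaton and gauge modes with these momenta do not mix, and they are initially uncorrelated. The gauge-field data therefore drop out of the tree-level bispectrum exactly, including its remainder. With $\xi=1+q$, Eq.~(\ref{bisp}) reduces to
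\begin{equation}
B_\zeta=4q\sum_{i<j}P_\zeta(\bk_i)P_\zeta(\bk_j)+O(S_\phi^2/N). \label{axial}
\end{equation}

The error in Eq.~(\ref{axial}) could matter if the inflaton were squeezed so strongly that $S_\phi\gg P_\zeta$. Approximate isotropy excludes this. Fix $\tau>0$ and suppose only that $P_\zeta(s=1)\le KP_\zeta(s=0)$ for some constant $K$, with the spectra at the three wavenumbers comparable. The inflaton and gauge-field contributions to $P_\zeta$ are separately non-negative. The inflaton contributions at $s=0$ and $s=1$ are the variances of
\begin{equation}
e^{-\tau}X+O(1/N)\qquad{\rm and}\qquad e^{-\tau}(X+qY)+O(1/N).
\end{equation}
Because $\Omega\ne0$, these two combinations form a basis for $(X,\tX)$ with bounded inverse at large $N$. Hence $S_\phi\le{\rm const}\times(1+K)P_\zeta(s=0)$.

With the usual normalization $B_\zeta=\frac65f_{NL}\sum_{i<j}P_\zeta(\bk_i)P_\zeta(\bk_j)$, we conclude that
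\begin{equation}
f_{NL}=\frac{10}{3}\left(e^\tau-1\right)+O(1/N)\qquad(\bk_i\parallel\bn). \label{floor}
\end{equation}
This holds for every isotropic Gaussian state, pure or mixed, whose spectrum is within a fixed factor of isotropy. No bound on the occupation numbers is needed.

\emph{The squeezed limit in all directions.} Now take local preparation and $k_S/k_L\gg x_0$. The long mode is already frozen when the short modes are excited, so the background-field argument of \cite{soft} applies, as discussed for excited states in \cite{FGP}. Up to corrections $O(x_0k_L/k_S)$, the short modes see the constant solution $\zeta=X_L$, $\bE=\bE_L$, $\bB=0$ of the reference system.

In this background the short inflaton mode is unchanged. The constant factors $e^{\pm4X_L}$ cancel in the second-order equation for $\delta\bE$, so the source in Eq.~(\ref{Y}) changes only by $\bn\to\bE_L$. The homogeneous part scales with the local coupling, $f\propto e^{2X_L}$. The late-time short field is thus $2(e^{2X_L}\bZ+Y\bE_{L\perp})$, where $\perp$ refers to $\bk_S$. Linearizing Eq.~(\ref{master}) in the short mode gives
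\begin{equation}
\zeta_S=\frac{X+qe^{-4X_L}|\bE_{L\perp}|^2\,Y+qe^{-2X_L}\bE_L\cdot\bZ}{1+qe^{-4X_L}|\bE_L|^2},\qquad
P_\zeta(\bk_S)\Big|_{L}=\Sigma_{XX}\,\frac{F\!\left(e^{-4X_L}|\bE_{L\perp}|^2\right)}{\left(1+qe^{-4X_L}|\bE_L|^2\right)^2}.
\end{equation}
To first order in the long mode,
\begin{equation}
\delta\ln P_\zeta(\bk_S)=\frac{F'(s_S)}{F(s_S)}\left(2\bn_{\perp S}\cdot\delta\bE_L-4s_SX_L\right)+8p\,(X_L-w_L),
\end{equation}
where $F'=dF/ds$. We correlate this with $\zeta_L$ and use $f_{NL}=5B_\zeta/[12P_\zeta(\bk_L)P_\zeta(\bk_S)]$ to obtain
\begin{equation}
f_{NL}=\frac53\left[\frac{F'(s_S)}{F(s_S)}\left(\omega_LC_{LS}-s_S\xi_L\right)+2p\left(\xi_L-s_L\omega_L\right)\right]. \label{squeezed}
\end{equation}
For $U=O(\Sigma_{XX})$ the corrections from the remainder are $O(1/N)$. In the vacuum with $IN^2\ll1$, the formula gives the known $240IN^3C_{LS}$.

In a scale-invariant state, the squeezed bispectrum is thus fixed by the angular power spectrum, by $\tau$, and by one number $d$ with $d^2<a_2$. If the long mode lies along $\bn$, then $d$ drops out as well:
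\begin{equation}
f_{NL}=\frac{10}{3}\left(e^\tau-1\right)-\frac53\,e^\tau\,\frac{\partial\ln P_\zeta(\bk_S)}{\partial\ln\sin^2\theta_S}\qquad(\bk_L\parallel\bn). \label{consistency}
\end{equation}
This consistency relation contains no parameter of the state.

Suppose next that $|a_1|$ and $a_2$ are at most $\Delta\ll1$, with $\tau>0$ fixed. Then $|d|\le\sqrt\Delta$, and Eqs.~(\ref{xiom}) and (\ref{squeezed}) give $f_{NL}=\frac{10}3q+O(\sqrt\Delta)$ for every orientation. A state that hides the anisotropy of the spectrum therefore leaves a positive, nearly isotropic local bispectrum. At $I=10^{-3}$ and $N=60$ its amplitude is $f_{NL}\simeq0.9$, and it increases with $I$.

At leading order in $1/N$, an isotropic spectrum together with a limit $f_{NL}\le f_{\max}$ on the axial or squeezed configurations requires
\begin{equation}
4\int_0^NI\,dt\le\ln\left(1+\frac{3}{10}f_{\max}\right). \label{bound}
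\end{equation}
The bound is optimal for these observables, because the state (\ref{tuned}) gives an isotropic spectrum and $f_{NL}=\frac{10}3q$ for every $\tau$ as $N\to\infty$. As an indication, the Planck $2\sigma$ value $f_{\max}\simeq9.3$ gives $I\lesssim6\times10^{-3}$ for $N=60$, compared with $10^{-7}$ in the vacuum. The constants in our remainders depend on $x_0$ and have not been evaluated, so the tuned state is shown to reach the bound only asymptotically in $N$.

\medskip

In summary, we have extended the non-vacuum calculation of \cite{EFZ} to general isotropic states, to slowly varying backgrounds and to all orders in $IN$. Sub-horizon conversion controls the regime in which the tuning could be relaxed. It allows a positive quadrupole, and it prevents a thermally excited inflaton from hiding a gauge field with $I\sim10^{-3}$. A tuned squeezed state does hide the gauge field in the power spectrum, but it then appears in the bispectrum with the state-independent amplitude (\ref{floor}). These results hold at tree level and in the decoupling limit. An initial three-point function, or a preparation that depends on the long modes, would add further terms to the bispectrum. For general triangles we have left the $w_2$ contribution as an explicit integral, and it may constrain particular states more strongly than Eq.~(\ref{bound}).

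\end{document}
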